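\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\lgl}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The lifetime of edge modes in open chains of subwavelength resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A defect in a chain of subwavelength resonators can create an eigenvalue in a gap of the capacitance operator. When the chain lies in free space, the corresponding frequency is embedded in the continuous spectrum of the wave equation. We determine what becomes of such a mode, for infinite chains in three dimensions that need not be periodic, symmetric or dilute. If one of three explicit moments of the mode is non-zero, then no localized mode exists at any nearby real frequency. Instead, the wave performs a damped oscillation, which we describe uniformly for all times as the material contrast $\delta$ tends to zero. Its quality factor is asymptotic to an explicit constant times $\delta^{-1/2}\log^2\delta$, $\delta^{-3/2}$ or $\delta^{-3/2}\log^2\delta$. For a dislocated array of widely spaced resonator pairs, we prove that the even edge mode obeys the first law and the odd edge mode obeys the third.
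\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2000):} 35J05, 35B34, 35C20, 35P25.

\section{Introduction}

Arrays of high-contrast resonators can confine waves to regions much smaller than the wavelength. The usual design opens a band gap in the subwavelength regime and then creates a \emph{mid-gap frequency} by means of a defect, such as an interface \cite{ADHY} or a dislocation \cite{ADH}. Its analysis rests on the \emph{capacitance operator}, a discrete operator that describes the limit in which the contrast $\delta$ tends to zero. This operator is self-adjoint, so it predicts real frequencies and modes that never decay.

A chain of resonators in three dimensions is, however, an open system. A band gap prevents propagation along the chain, but the wave can still escape sideways. We should therefore ask whether a mid-gap mode is trapped at all and, if it is not, how long it survives. The answer is measured by the \emph{quality factor} $\Q=\omega/(2\sigma)$ of an oscillation $e^{-\sigma t}\cos\omega t$, which is the main figure of merit of a cavity.

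In this work we compute $\Q$. Let $\lambda$ be a simple, isolated eigenvalue of the capacitance operator of an infinite chain. We attach three moments to its mode: a monopole moment $A$, a transverse dipole moment $p$ and an axial dipole moment $B$. Our main result, Theorem~\ref{thm:main}, shows that the mode evolves under the wave equation as a damped oscillation with
\begin{equation}\label{eq:Q}
\Q\sim
\begin{cases}
\dfrac{\sqrt\lambda}{4\pi A^2}\,\dfrac{\log^2\delta}{\delta^{1/2}}, & A\neq0,\\[3mm]
\dfrac{12\pi}{\sqrt\lambda\,|p|^2}\,\dfrac{1}{\delta^{3/2}}, & A=0,\ p\neq0,\\[3mm]
\dfrac{3}{4\pi\sqrt\lambda\,B^2}\,\dfrac{\log^2\delta}{\delta^{3/2}}, & A=0,\ p=0,\ B\neq0.
\end{cases}
\end{equation}
In each case the spectrum near the mid-gap frequency is purely absolutely continuous. The chain may be disordered along its whole length, and it enters \eqref{eq:Q} only through $\lambda$ and one moment. A single resonator has $\Q$ of order $\delta^{-1/2}$. Thus, when $A\neq0$, surrounding a defect by infinitely many resonators with a band gap improves the order of $\Q$ by exactly $\log^2\delta$.

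Our starting point is the paper of Ammari, Davies and Hiltunen \cite{ADH}, who showed how a dislocation tunes two edge modes within the gap of a chain of resonator pairs. There, the mid-gap frequencies are taken to be real, because the Floquet problem at the edge of the Brillouin zone is self-adjoint, and the modes are described as exponentially localized. A localized mode also has Floquet components inside the light cone, and these radiate. For widely spaced pairs, we prove that $A\neq0$ for the even mode and $B\neq0$ for the odd mode (Theorem~\ref{thm:disl}). For these arrays, neither frequency is real and neither mode is exponentially localized. The two modes have very different lifetimes: their quality factors differ by a factor of order $\delta^{-1}$. None of this changes the leading-order position of the frequencies.

Radiative damping is well understood for finitely many resonators, where the leading term is proportional to the square of the total charge of the mode \cite{Minnaert,FA}. That formula gives zero here, since an infinite chain screens the charge completely (Remark~\ref{rmk:tail}). Work on infinite systems has concentrated on the capacitance operator and on convergence to it. It includes the convergence of defect modes in large finite arrays \cite{ADHrates}, resolvent convergence for non-periodic systems \cite{AMQ}, and long-range interactions and Anderson localization \cite{ABQU,AFJQU}. Trapped modes have been excluded for locally perturbed straight open waveguides \cite{Hazard} and for junctions of stratified media \cite{ABFH}. For periodic open waveguides, their absence is a hypothesis in \cite{Kirsch}. To our knowledge, no rigorous formula was available for the lifetime of a defect mode in an infinite open chain of resonators, even one with periodic ends.

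We use several known ideas. That losses are governed by the Fourier components inside the light cone, and can be reduced by cancelling multipoles, is a standard design principle in photonics \cite{JFMJ,SP}. We pass from a Schur complement to a decay law that is uniform in time as Jensen and Nenciu \cite{JN} do for threshold eigenvalues. Our summability estimate adapts Sj\"ostrand's commutator proof of Wiener's lemma \cite{Sj}. The new point is that the exterior of a cylinder around the chain is a perturbation of size $1/|\log\delta|$ in operator norm, right up to the real frequency axis. This replaces Floquet theory, and is the reason why disorder can be allowed.

Section~\ref{sec:prelim} contains preliminaries, Section~\ref{sec:inf} treats general chains and Section~\ref{sec:disl} treats dislocated arrays. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

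We write $x=(s,y)\in\R\times\R^2$, $\la j\ra=1+|j|$ and $\la u,\phi\ra_U=\int_Uu\overline\phi\dx x$. A bounded sesquilinear form on a Hilbert space is called invertible if the operator representing it is invertible.

\subsection{Chains of resonators}

We call $D=\bigcup_{n\in\Z}D_n\subset\R^3$ a \emph{chain} if the following conditions hold.
\begin{itemize}
\item[(C1)] Each $D_n$ is obtained by a rigid motion and a dilation from one of finitely many bounded, connected Lipschitz domains with connected complement. The dilation factors lie in a compact subset of $(0,\infty)$.
\item[(C2)] The distances between distinct resonators $D_n$ are bounded below.
\item[(C3)] $D\subset\{|y|<R/2\}$ for some $R$, and every slab $\{a<s<b\}$ of sufficiently large width contains a resonator.
\end{itemize}
Let $\Omega=\{|y|<R\}$, $\Gamma=\partial\Omega$ and $X=H^1(\Omega)$. Let $X_0\subset X$ consist of the functions that are constant on each resonator. Poincar\'e's inequality on pieces of $\Omega$ of fixed length gives
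\begin{equation}\label{eq:poinc}
\|u\|_X^2\le C\big(\|\nabla u\|_{L^2(\Omega)}^2+\|u\|_{L^2(D)}^2\big).
\end{equation}
The resonators have uniformly bounded extension operators into disjoint neighbourhoods. By extending $u$ minus its average from each $D_n$, we find for every $u\in X$ a function $u_0\in X_0$ with the same averages on all the resonators and
\begin{equation}\label{eq:proj}
\|u-u_0\|_X\le C\|\nabla u\|_{L^2(D)}.
\end{equation}

\subsection{The Dirichlet-to-Neumann map of a cylinder}

For $u\in X$, let $u_m(s)=\frac1{2\pi}\int_0^{2\pi}u(s,R\cos\theta,R\sin\theta)e^{-\iu m\theta}\dx\theta$ and $\hat u_m(\xi)=\int_\R u_m(s)e^{-\iu\xi s}\dx s$. Suppose that $k=0$ or $0\le\arg k\le\pi/4$. The outgoing solution of $\Delta u+k^2u=0$ outside $\Omega$ has the coefficients $\hat u_m(\xi)K_m(\kappa|y|)/K_m(\kappa R)$. Here $K_m$ is the modified Bessel function and $\kappa=\sqrt{\xi^2-k^2}$ lies in the closed fourth quadrant. The Dirichlet-to-Neumann map is therefore given by the form
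\begin{equation}\label{eq:dtn}
\Lambda_k(u,\phi)=\sum_{m\in\Z}\int_\R f_m(\xi^2-k^2)\,\hat u_m\overline{\hat\phi_m}\dx\xi,\qquad
f_m(\zeta)=-\frac{tK_m'(t)}{K_m(t)},\quad t=R\sqrt\zeta .
\end{equation}
For $\zeta\notin(-\infty,0]$, Ismail's formula \cite{Ismail} states that
\begin{equation}\label{eq:ismail}
f_m(\zeta)=|m|+\int_0^\infty\frac{\zeta}{\zeta+\rho^2}\,n_m(\rho)\dx\rho,\qquad n_m(\rho)=\frac{4}{\pi^2\rho\,|H^{(1)}_m(R\rho)|^2}.
\end{equation}
By Nicholson's formula \cite[\S13.73]{Watson}, $|H_m^{(1)}|$ increases with $|m|$. Hence $n_m(\rho)\le C$ for $\rho\ge1/2$, while for $\rho\le1/2$
\begin{equation}\label{eq:n}
n_0(\rho)\le\frac{C}{\rho\log^2\rho},\qquad n_{\pm1}(\rho)\le C\rho,\qquad n_m(\rho)\le C\rho^3\quad(|m|\ge2).
\end{equation}
The constants are independent of $m$. In particular, $\Lambda_0$ is a bounded, non-negative form on $X$.

Let $\lgl(\zeta)=\log\big(2/(R\sqrt\zeta)\big)-\gamma_E$, where $\gamma_E$ is Euler's constant. We have $f_{-m}=f_m$ and $f_m=m+R^2\zeta/(f_{m-1}+m-1)$ for $m\ge1$. This recurrence and the series for $K_0$ and $K_1$ give, as $\zeta\to0$ with $|\arg\zeta|\le\pi$,
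\begin{equation}\label{eq:small}
\begin{gathered}
f_0=\frac1{\lgl(\zeta)}+O(|\zeta|),\qquad f_{\pm1}=1+R^2\zeta\,\lgl(\zeta)+O(|\zeta|^2\log^2|\zeta|),\\
f_m=|m|+\frac{R^2\zeta}{2(|m|-1)}+O\big(|\zeta|^2\big|\log|\zeta|\big|\big)\quad\text{uniformly for }|m|\ge2.
\end{gathered}
\end{equation}
By Cauchy's estimates, these expansions may be differentiated for $\zeta>0$.

\section{Infinite open chains}\label{sec:inf}

As in \cite{ADH}, time-harmonic waves satisfy
\begin{equation}\label{eq:helm}
\begin{cases}
\Delta u+\omega^2u=0&\text{in }\R^3\setminus\partial D,\\
u|_+=u|_-,\quad \delta\,\partial_\nu u|_+=\partial_\nu u|_-&\text{on }\partial D,\\
u\text{ is outgoing}&\text{as }|y|\to\infty,
\end{cases}
\end{equation}
where $\pm$ denote the limits from outside and inside $D$, and $0<\delta\ll1$. A \emph{localized mode} is a non-zero solution, for a real $\omega>0$, whose restriction to $\Omega$ belongs to $X$.

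Let $\varrho_\delta$ equal $1$ in $D$ and $\delta$ elsewhere. The operator $\mathcal L_\delta=-\varrho_\delta^{-1}\nabla\cdot\varrho_\delta\nabla$ is self-adjoint in $L^2(\R^3,\varrho_\delta\dx x)$, and the wave equation is $\partial_t^2u+\mathcal L_\delta u=0$. We rescale by setting $H_\delta=\delta^{-1}\mathcal L_\delta$ and $z=\omega^2/\delta$, and we always take $k=\sqrt{\delta z}$. On $X$ we define
\begin{equation}\label{eq:forms}
\begin{aligned}
a_z(u,\phi)&=\la\nabla u,\nabla\phi\ra_\Omega+\Lambda_0(u,\phi)-z\la u,\phi\ra_D,\\
a_{\delta,z}(u,\phi)&=a_z(u,\phi)+\delta_*^{-1}\la\nabla u,\nabla\phi\ra_D+b_k(u,\phi)-k^2\la u,\phi\ra_{\Omega\setminus D},
\end{aligned}
\end{equation}
where $\delta_*=\delta/(1-\delta)$ and $b_k=\Lambda_k-\Lambda_0$. Localized modes are the non-zero $u\in X$ with $a_{\delta,z}(u,\cdot)=0$ for a real $z>0$. If $\Im z>0$ and $g\in L^2$ is supported in $\overline\Omega$, then $u=(H_\delta-z)^{-1}g$ satisfies $a_{\delta,z}(u,\phi)=\la\varrho_\delta g,\phi\ra_\Omega$ for all $\phi\in X$.

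\subsection{Capacitance operator and moments}

Consider sequences $v=(v_n)$ with the norm $\|v\|^2=\sum_n|D_n||v_n|^2$. Let $V^v$ be the function of least Dirichlet energy in $\dot H^1(\R^3)$ that equals $v_n$ on each $D_n$. The \emph{capacitance operator} $\C$ is the bounded self-adjoint operator defined by
\[
\la\C v,v\ra=\int_{\R^3}|\nabla V^v|^2\dx x .
\]
The space $X_0$ is the direct sum of the potentials $V^v|_\Omega$ and of the functions vanishing on $D$. The two summands are orthogonal for $a_z$. On the first, $a_z$ is the form of $\C-z$. On the second, it is coercive by \eqref{eq:poinc}. Thus $a_z$ is invertible on $X_0$ precisely when $z$ is not in the spectrum of $\C$.

From now on, $\lambda>0$ is a simple, isolated eigenvalue of $\C$. We let $v$ be a real normalized eigenvector and call $V=V^v$ the \emph{mode}. Then $\la V,V\ra_D=1$ and $a_\lambda(V,\cdot)=0$ on $X_0$. We fix $r\le\lambda/2$ such that $\lambda$ is the only point of the spectrum in $[\lambda-2r,\lambda+2r]$, and set
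\[
\mathbb D=\{z:|z-\lambda|\le r,\ \Im z\ge0\},\qquad X'=\{u\in X:\la u,V\ra_D=0\},\qquad X_0'=X_0\cap X'.
\]
For $z\in\mathbb D$, the form $a_z$ has a uniformly bounded inverse on $X_0'$.

The \emph{moments} of the mode are
\begin{equation}\label{eq:moments}
A=\frac1{2\pi R}\int_\Gamma V\dx S,\qquad p=\frac2R\int_\Gamma yV\dx S,\qquad B=\frac1{2\pi R}\int_\Gamma sV\dx S,
\end{equation}
where $B$ is only defined if $A=0$. These integrals converge absolutely by the next lemma, which is proved in Appendix~\ref{app:decay}. Let $\Omega_j=\Omega\cap\{j<s<j+1\}$.

\begin{lem}\label{lem:decay}
We have $\sum_j\|V\|_{H^1(\Omega_j)}<\infty$. If $A=0$, then $\sum_j\la j\ra\|V\|_{H^1(\Omega_j)}<\infty$.
\end{lem}

It follows that each $\hat V_m$ is bounded and continuous, with
\[
\hat V_0(0)=A,\qquad|\hat V_{\pm1}(0)|=\frac{|p|}{4\pi R}.
\]
If $A=0$, then each $\hat V_m$ also has a bounded, continuous derivative, and $\hat V_0'(0)=-\iu B$. Since $\hat V_m(\xi)/K_m(|\xi|R)$ does not depend on $R$, neither do the moments.

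\begin{rmk}\label{rmk:tail}
Let $\mu=-\Delta V$ be the charge distribution of the mode. Averaging the Newtonian kernel over circles gives
\begin{equation}\label{eq:charge}
\hat V_0(\xi)=\frac{K_0(|\xi|R)}{2\pi}\,\hat\mu(\xi),\qquad\hat\mu(\xi):=\big\la\mu,\,e^{-\iu\xi s}I_0(|\xi||y|)\big\ra .
\end{equation}
So the total charge $\hat\mu(0)$ always vanishes. If $A\ne0$, then $\hat\mu(\xi)\sim2\pi A/|\log|\xi||$, which is not H\"older continuous at $0$. Consequently $\sum_j\la j\ra^\eta\|V\|_{H^1(\Omega_j)}=\infty$ for every $\eta>0$. If $A=0$ and $B\neq0$, the same argument gives divergence for every $\eta>1$. In both cases, Lemma~\ref{lem:decay} is sharp on the scale of powers and the mode is not exponentially localized.
\end{rmk}

\subsection{Radiation of the mode}

The form $b_k$ has the symbol $\beta_m(\xi)=f_m(\xi^2-k^2)-f_m(\xi^2)$. We write
\[
h=|k|,\qquad\ell=|\log h|,\qquad N_k^2=\sum_m\int_\R|\beta_m\hat V_m|^2\dx\xi .
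\]
The following lemma, proved in Appendix~\ref{app:rad}, is the source of the three laws in \eqref{eq:Q}.

\begin{lem}\label{lem:rad}
The following hold as $h\to0$, uniformly for $0\le\arg k\le\pi/4$.
\begin{itemize}
\item[(i)] $\sup_{m,\xi}|\beta_m(\xi)|=O(1/\ell)$, so the norm of $b_k$ on $X$ is $O(1/\ell)$.
\item[(ii)] $N_k^2=O(h/\ell^4)$ and $b_k(V,V)=-\iu\pi A^2k/\ell^2+o(h/\ell^2)$.
\item[(iii)] If $A=0$, then $N_k^2=O(h^3/\ell^4)$, the number $c_0=\sum_m\int f_m'(\xi^2)|\hat V_m|^2\dx\xi\ge0$ is finite, and
\[
b_k(V,V)+c_0k^2=
\begin{cases}
-\iu|p|^2k^3/(12\pi)+o(h^3),&p\neq0,\\
-\iu\pi B^2k^3/(3\ell^2)+o(h^3/\ell^2),&p=0.
\end{cases}
\]
\end{itemize}
\end{lem}

\subsection{Reduction to a scalar equation}

\begin{lem}\label{lem:inv}
For small $\delta$ and $z\in\mathbb D$, the form $a_{\delta,z}$ is invertible on $X'$, and its inverse is bounded uniformly in $\delta$ and $z$. The same holds on $X$ for $z$ in any fixed compact subset of $(0,\infty)$ that does not meet the spectrum of $\C$.
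\end{lem}

\begin{proof}
Let $X_1'$ be the orthogonal complement of $X_0'$ in $X'$. If $u\in X'$, the function $u_0$ in \eqref{eq:proj} belongs to $X_0'$. Hence $\|u\|_X\le C\|\nabla u\|_{L^2(D)}$ on $X_1'$. The term of \eqref{eq:forms} containing $\delta_*^{-1}$ vanishes if either argument lies in $X_0$. By Lemma~\ref{lem:rad}(i), the block form of $a_{\delta,z}$ on $X_0'\oplus X_1'$ is therefore
\[
\begin{pmatrix}a_z+O(1/\ell)&O(1)\\O(1)&\delta_*^{-1}\la\nabla\cdot,\nabla\cdot\ra_D+O(1)\end{pmatrix}.
\]
The lower right block has an inverse of norm $O(\delta)$. Its Schur complement is $a_z|_{X_0'}+O(1/\ell)$, which is uniformly invertible. For the second statement, use $X$ and $X_0$ in place of $X'$ and $X_0'$.
\end{proof}

The functional $a_\lambda(V,\cdot)$ vanishes on $X_0$. By \eqref{eq:proj}, it is bounded by $C\|\nabla\phi\|_{L^2(D)}$ on $X$. By Riesz's theorem and extension from the resonators, there is a real $W\in X$, with average zero on each resonator, such that
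\begin{equation}\label{eq:W}
\la\nabla W,\nabla\phi\ra_D=-a_\lambda(V,\phi)\quad\text{for all }\phi\in X.
\end{equation}
We set $c_1=\|\nabla W\|_{L^2(D)}^2$ and $\varepsilon=\delta+N_k$.

\begin{prop}\label{prop:schur}
For small $\delta$ and $z\in\mathbb D$ there is a number
\begin{equation}\label{eq:S}
S_\delta(z)=\lambda-z-\delta c_1-k^2\|V\|_{L^2(\Omega\setminus D)}^2+b_k(V,V)+O(\varepsilon^2)
\end{equation}
with the following property. If $S_\delta(z)\ne0$, then $a_{\delta,z}$ is invertible on $X$, and its inverse has norm at most $C(1+|S_\delta(z)|^{-1})$. In that case the solution of $a_{\delta,z}(u,\cdot)=\la V,\cdot\ra_D$ satisfies
\begin{equation}\label{eq:sol}
\la u,V\ra_D=\frac1{S_\delta(z)},\qquad\|S_\delta(z)u-V\|_X\le C\varepsilon .
\end{equation}
All the constants are uniform in $\delta$ and $z$.
\end{prop}

\begin{proof}
Let $U=V+\delta_*W$. Then $\la U,V\ra_D=1$ and $X=\mathbb CU\oplus X'$. By \eqref{eq:W},
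\begin{equation}\label{eq:res}
a_{\delta,z}(U,\phi)=(\lambda-z)\la V,\phi\ra_D+\delta_*a_z(W,\phi)+b_k(U,\phi)-k^2\la U,\phi\ra_{\Omega\setminus D}.
\end{equation}
Since $|b_k(V,\phi)|+|b_k(\phi,V)|\le CN_k\|\phi\|_X$, the functional $a_{\delta,z}(U,\cdot)$ has norm $O(\varepsilon)$ on $X'$. The same calculation for the adjoint form gives this bound for $a_{\delta,z}(\cdot,U)$.

By Lemma~\ref{lem:inv}, there is a unique $U'\in X'$ such that $a_{\delta,z}(U+U',\cdot)=0$ on $X'$, and $\|U'\|_X=O(\varepsilon)$. The Schur complement of the block on $X'$ is
\[
S_\delta(z):=a_{\delta,z}(U+U',U)=a_{\delta,z}(U,U)+O(\varepsilon^2).
\]
We now take $\phi=U$ in \eqref{eq:res}. Since $\la W,V\ra_D=0$, we have $a_z(W,V)=a_\lambda(W,V)=-c_1$, and \eqref{eq:S} follows. Block inversion gives the bound on the inverse and shows that $u=(U+U')/S_\delta(z)$, which proves \eqref{eq:sol}.
\end{proof}

\subsection{Theorem on the lifetime of mid-gap modes}

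Let $k_0=\sqrt{\delta\lambda}$ and define
\[
\gamma_\delta=
\begin{cases}
\pi A^2k_0/\log^2k_0,&A\neq0,\\
|p|^2k_0^3/(12\pi),&A=0,\ p\ne0,\\
\pi B^2k_0^3/(3\log^2k_0),&A=0,\ p=0,
\end{cases}
\qquad
\lambda_\delta=
\begin{cases}
\lambda,&A\ne0,\\
\lambda-\delta(c_1+\lambda c_2),&A=0,
\end{cases}
\]
where $c_2=c_0+\|V\|^2_{L^2(\Omega\setminus D)}$. The frequency and the damping rate will be
\[
\omega_\delta=\sqrt{\delta\lambda_\delta},\qquad\sigma_\delta=\frac{\omega_\delta\gamma_\delta}{2\lambda_\delta}.
\]
Thus $\Q=\lambda_\delta/\gamma_\delta$, which is \eqref{eq:Q}. Let $g=V\mathbf 1_D$, a unit vector in $L^2(\R^3,\varrho_\delta\dx x)$.

\begin{thm}\label{thm:main}
Let $D$ be a chain and let $\lambda>0$ be a simple, isolated eigenvalue of $\C$. Suppose that the moments of its mode do not all vanish.
\begin{itemize}
\item[(i)] As $\delta\to0$, uniformly for $z\in\mathbb D$ with $\Im z>0$,
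\[
\big\la(H_\delta-z)^{-1}g,g\big\ra_D=\frac{1+o(1)}{\lambda_\delta-\iu\gamma_\delta-z}.
\]
\item[(ii)] For all sufficiently small $\delta$, problem \eqref{eq:helm} has no localized mode with $|\omega^2/\delta-\lambda|\le r$. The spectrum of $H_\delta$ in $(\lambda-r,\lambda+r)$ is purely absolutely continuous.
\item[(iii)] Let $u(t)=\cos(t\sqrt{\mathcal L_\delta})g$ be the solution of the wave equation that starts from rest at $g$. Then
\[
\lim_{\delta\to0}\ \sup_{t\ge0}\ \big\|u(t)-e^{-\sigma_\delta t}\cos(\omega_\delta t)\,V\big\|_{L^2(D)}=0 .
\]
\end{itemize}
\end{thm}

\begin{proof}
For $z\in\mathbb D$, both $h$ and $k_0$ are comparable to $\sqrt\delta$. We also have $k/k_0=1+O(|z-\lambda|)$, and $\ell/|\log k_0|\to1$ uniformly. By Lemma~\ref{lem:rad}, $\varepsilon^2=o(\gamma_\delta)$ in all three cases. Moreover, $\delta=o(\gamma_\delta)$ if $A\neq0$, and $\delta^2=o(\gamma_\delta)$ always. If $A=0$, we use the identity
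\[
\lambda-z-\delta c_1-\delta zc_2=\lambda_\delta-z+\delta c_2(\lambda-z).
\]
Inserting Lemma~\ref{lem:rad} into \eqref{eq:S} then gives, in every case,
\[
S_\delta(z)=\lambda_\delta-z-\iu\gamma_\delta+o(\gamma_\delta)+O\big((\delta+\gamma_\delta)|\lambda_\delta-z|\big).
\]
Since $\Im z\ge0$, we have $|\lambda_\delta-z-\iu\gamma_\delta|\ge\max(|\lambda_\delta-z|,\gamma_\delta)$. Therefore
\begin{equation}\label{eq:Sfinal}
S_\delta(z)=(\lambda_\delta-\iu\gamma_\delta-z)(1+o(1))\quad\text{uniformly on }\mathbb D,
\end{equation}
real points included. Together with \eqref{eq:sol}, this proves (i).

By \eqref{eq:Sfinal} and Proposition~\ref{prop:schur}, the inverse of $a_{\delta,z}$ has norm $O(1/\gamma_\delta)$ on all of $\mathbb D$. This excludes localized modes. It also shows that every $L^2$ function supported in $\overline\Omega$ has a spectral measure with bounded density on $(\lambda-r,\lambda+r)$. Hence every element of the singular subspace of $H_\delta$ for this interval vanishes on $\Omega$. On this invariant subspace $H_\delta$ is bounded and acts as $-\delta^{-1}\Delta$. Its elements thus have the same spectral measures for both operators, up to a constant factor. The spectrum of $-\Delta$ is absolutely continuous, so the subspace is zero. This proves (ii).

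To prove (iii), fix $T>1$ and let $I=[\lambda_\delta-T\gamma_\delta,\lambda_\delta+T\gamma_\delta]$. By \eqref{eq:sol} and \eqref{eq:Sfinal},
\[
\gamma_\delta\big(H_\delta-\lambda_\delta-\gamma_\delta(w+\iu\eta)\big)^{-1}g=-\frac{V}{w+\iu(1+\eta)}+o(1)\quad\text{in }L^2(D),
\]
uniformly for $|w|\le T$ and $0<\eta\le1$. As $g$ is real, the complex conjugate formula holds in the lower half-plane. We let $\eta\to0$ in Stone's formula and obtain
\begin{equation}\label{eq:stone}
\Phi(H_\delta)\mathbf 1_I(H_\delta)g=\Big(\frac1\pi\int_{-T}^T\frac{\Phi(\lambda_\delta+\gamma_\delta w)}{1+w^2}\dx w\Big)V+o(1)\quad\text{in }L^2(D),
\end{equation}
uniformly over all continuous $\Phi$ with $|\Phi|\le1$. The choice $\Phi=1$ shows that $\|g-\mathbf 1_I(H_\delta)g\|^2\le C/T+o(1)$.

Now take $\Phi(E)=\cos(t\sqrt{\delta E})$ and substitute
\[
w'=\sigma_\delta^{-1}\Big(\sqrt{\delta(\lambda_\delta+\gamma_\delta w)}-\omega_\delta\Big).
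\]
This change of variables is independent of $t$ and tends to the identity in $C^1([-T,T])$. Uniformly in $t\ge0$, the coefficient of $V$ in \eqref{eq:stone} is therefore
\[
\frac1\pi\int_\R\frac{\cos\big(t(\omega_\delta+\sigma_\delta w')\big)}{1+w'^2}\dx w'+O(1/T)+o(1)=e^{-\sigma_\delta t}\cos(\omega_\delta t)+O(1/T)+o(1).
\]
The upper limit in (iii) is thus at most $CT^{-1/2}$, and $T$ is arbitrary.
\end{proof}

The norm in (iii) is taken over the whole chain. The wave therefore leaves the resonators altogether, and is not merely passed to distant ones.

\section{Dislocated arrays}\label{sec:disl}

We now verify the hypotheses of Theorem~\ref{thm:main} for dislocated arrays. Let $D_*$ be a bounded, connected Lipschitz domain with connected complement, whose closure lies in $\{s>0\}$. For $t\ge0$, let $\mathcal P_t$ be the union of $D_*+(t/2,0,0)$ and its mirror image in $\{s=0\}$. The capacitance operator of this pair alone has an even and an odd eigenvector, with eigenvalues $\lambda^e(t)$ and $\lambda^o(t)$. For every $d>0$,
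\begin{equation}\label{eq:order}
\lambda^e(0)<\lambda^e(d)<\lambda^o(d)<\lambda^o(0).
\end{equation}
Indeed, $|D_*|\lambda^e(t)$ and $|D_*|\lambda^o(t)$ are the capacities of $D_*$ in the half-space $\{s>-t/2\}$, with a Neumann and a Dirichlet condition on its boundary, respectively. Restricting a Neumann minimizer to a smaller half-space, or extending a Dirichlet minimizer by zero, gives the outer inequalities. Dropping the boundary constraint gives the middle one. They are strict by unique continuation.

Cutting the periodic array $\bigcup_j(\mathcal P_0+(jL,0,0))$ at $s=0$ and separating the two halves by $d$ gives the dislocated array of \cite{ADH}. We allow a more general geometry. Fix $d>0$ and a large $R_0$, and let $o_j=(jL,0,0)$. Let $D=\bigcup_j\D_j$, where $\D_0=\mathcal P_d$ and, for $j\ne0$, $\D_j$ is any rigid copy of $\mathcal P_0$. We only require that each $\D_j$ lies in the ball of radius $R_0$ about $o_j$. The dislocated array is the case
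\[
\D_j=\mathcal P_0+\big(jL+\operatorname{sgn}(j)\,d/2,\,0,\,0\big),\qquad j\neq0.
\]
We take $R=4R_0$. In this section, constants do not depend on $L$ or on the placement of the pairs.

Let $Q^e=\lambda^e(d)\sqrt{2|D_*|}$ be the total charge of the normalized even mode of $\mathcal P_d$ alone. Let $P^o=\la\mu^o,s\ra$, where $\mu^o$ is the charge distribution of its normalized odd mode, chosen positive on the right. In $\{s>0\}$ that mode is a multiple of a capacitary potential, so $\mu^o$ is a positive measure there and $P^o>0$. Finally, let
\[
\tau(\lambda)=\frac{2|D_*|\lambda\,\lambda^e(0)}{\lambda-\lambda^e(0)}.
\]

\begin{thm}\label{thm:disl}
Fix $\lambda_-\in(\lambda^e(0),\lambda^e(d))$ and $\lambda_+\in(\lambda^o(d),\lambda^o(0))$. For all sufficiently large $L$, the spectrum of $\C$ in $[\lambda_-,\lambda_+]$ consists of two simple eigenvalues $\lambda_1=\lambda^e(d)+O(1/L)$ and $\lambda_2=\lambda^o(d)+O(1/L)$. With suitable signs of the modes, the following hold.
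\begin{itemize}
\item[(i)] The first mode has $A=L\,\tau(\lambda_1)^{-1}\big(Q^e+O(1/L)\big)\ne0$.
\item[(ii)] If $D$ is symmetric under $s\mapsto-s$, the first mode is even and the second is odd. The second mode has $A=0$, $p=0$ and $B=L\,\tau(\lambda_2)^{-1}\big(P^o+O(1/L)\big)\ne0$.
\end{itemize}
\end{thm}

The proof uses an estimate for the Coulomb interaction between the pairs. For $\nu\in\{0,1\}$, let $\|q\|_\nu=\sum_j\la j\ra^\nu|q_j|$. We write $\hat q(\alpha)=\sum_jq_je^{-\iu j\alpha}$ and
\[
(Kq)_j=\sum_{i\ne j}\frac{q_i}{4\pi L|j-i|},\qquad\hat K(\alpha)=-\frac{1}{2\pi L}\log|2\sin(\alpha/2)|,
\]
so that $\hat K$ is the symbol of $K$.

\begin{lem}\label{lem:conv}
Let $\|q\|_\nu<\infty$, and assume that $\sum_jq_j=0$ if $\nu=1$.
\begin{itemize}
\item[(i)] $\|c*q\|_\nu\le C\big(\sum_n|c_n|+\sum_n|n||c_{n+1}-c_n|\big)\|q\|_\nu$ for every sequence $c$.
\item[(ii)] If $0<\tau\le L$, then $\|(1+\tau K)^{-1}q\|_\nu\le C\|q\|_\nu$.
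\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Young's inequality if $\nu=0$. If $\nu=1$, then $q$ is the first difference of a sequence whose $\ell^1$ norm is at most $\|q\|_1$. We write $j(c*q)_j=(c*(nq_n))_j+((nc_n)*q)_j$ and sum by parts in the second term.

For (ii), let $\epsilon=\tau/(2\pi L)$. Then
\[
\frac1{1+\tau\hat K(\alpha)}=\int_0^\infty e^{-t}\,2^{\epsilon t}\,|\sin(\alpha/2)|^{\epsilon t}\dx t .
\]
For $0<a<1$ and $n\ge1$, the $n$th Fourier coefficient of $|\sin(\alpha/2)|^{2a}$ is a negative multiple of $\Gamma(n-a)/\Gamma(n+1+a)$, so its modulus decreases with $n$. The coefficients are even in $n$ and sum to zero, and the central one is at most $1$. Hence the bracket in (i) is bounded independently of $a$. For an integer $M$, the coefficients of $\sin^{2M}(\alpha/2)$ are supported in $|n|\le M$ and have absolute sum $1$. So the multiplier $|\sin(\alpha/2)|^{\epsilon t}$ has norm at most $C(1+t)$, and we can integrate in $t$.
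\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disl}]
\emph{Step 1: the eigenvalues.} Let $E$ and $O$ be the spaces of vectors that vanish on $\D_0$ and are, respectively, even and odd on every other pair. We cut off the potential of each isolated pair within distance $L/2$ of $o_j$. This gives $\la\C v,v\ra\le(\lambda^e(0)+o(1))\|v\|^2$ on $E$, as $L\to\infty$. For $v\in O$, we keep only the energy in the balls of radius $L/3$ about the centres of the pairs. The least energy in such a ball is attained by an odd function, and it increases to the least energy in $\R^3$. Thus $\la\C v,v\ra\ge(\lambda^o(0)-o(1))\|v\|^2$ on $O$.

Let $\lambda_c=(\lambda_-+\lambda_+)/2$. If $L$ is large and $v=v_E+v_O\in E\oplus O$ is non-zero, then
\[
\Re\la(\C-\lambda_c)v,v_O-v_E\ra>\tfrac12(\lambda_+-\lambda_-)\|v\|^2.
\]
So $v$ is not in the spectral subspace of $[\lambda_-,\lambda_+]$. As $E\oplus O$ has codimension two, that subspace has dimension at most two.

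Let $w$ be a normalized eigenvector of $\mathcal P_d$ alone, with eigenvalue $\lambda^0$ and potential $V^0$, and extend $w$ by zero. The function $V^w-V^0$ has least energy among those that vanish on $\D_0$ and equal $-V^0$ on the other pairs. Cutting off $-V^0$ near these pairs bounds this energy by $C\sum_{j\neq0}(jL)^{-2}$. For every $v$ we have $\la(\C-\lambda^0)w,v\ra=\la\nabla(V^w-V^0),\nabla V^v\ra_{\R^3}$, so $\|(\C-\lambda^0)w\|\le C/L$. By \eqref{eq:order}, there are exactly two eigenvalues. They and their eigenvectors are within $O(1/L)$ of those of $\mathcal P_d$. In a symmetric chain, simplicity forces the stated parities, and an odd mode has $A=0$ and $p=0$.

\emph{Step 2: an equation for the charges.} We treat (i) with $\nu=0$ and (ii) with $\nu=1$. Let $V$ be the mode, $\lambda$ its eigenvalue, $\tau=\tau(\lambda)$ and $G(x)=1/(4\pi|x|)$. Let $\mu_j$ be the part of $-\Delta V$ carried by $\overline{\D_j}$, and let $\mathcal B_j$ be the ball of radius $2R_0$ about $o_j$. We set
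\[
m_j=\|\mu_j\|_{\dot H^{-1}},\quad Q_j=\la\mu_j,1\ra,\quad P_j=\la\mu_j,s-jL\ra,\quad\phi_j=\sum_{i\ne j}G*\mu_i,\quad g_j=\sup_{\mathcal B_j}|\nabla\phi_j| .
\]
Then $|Q_j|+|P_j|\le Cm_j\le C\|V\|_{H^1(\mathcal B_j)}$. Hence $m_0\le C$, and $M=\sum_{j\ne0}\la j\ra^\nu m_j$ is finite by Lemma~\ref{lem:decay}.

For $j\ne0$, the function $\phi_j+G*\mu_j$ equals $v_n$ on each resonator $D_n$ of $\D_j$, and this resonator carries the charge $\lambda|D_*|v_n$. Since $\lambda$ stays away from $\lambda^e(0)$ and $\lambda^o(0)$, these conditions determine $\mu_j$ linearly from $\phi_j$, with $m_j\le C\sup_{\mathcal B_j}|\phi_j|$. If $\phi_j\equiv1$, both resonators have the potential $\lambda^e(0)/(\lambda^e(0)-\lambda)$, so the total charge is $-\tau$. Therefore
\begin{equation}\label{eq:resp}
|Q_j+\tau\phi_j(o_j)|\le Cg_j,\qquad m_j\le C(|Q_j|+g_j),\qquad j\neq0.
\end{equation}
We absorb the axial dipoles into the charges by setting $q_j=Q_j+(P_{j-1}-P_{j+1})/(2L)$. The transverse dipoles produce no potential on the axis. Taylor expansion of $G$ gives
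\begin{equation}\label{eq:taylor}
\begin{aligned}
|\phi_j(o_j)-(Kq)_j|&\le\frac C{L^2}\sum_i\frac{m_i}{\la j-i\ra^3},\\
g_j&\le\frac C{L^2}\Big|\sum_{i\ne j}\frac{\operatorname{sgn}(j-i)}{(j-i)^2}Q_i\Big|+\frac C{L^3}\sum_i\frac{m_i}{\la j-i\ra^3}.
\end{aligned}
\end{equation}
If $\nu=1$, the sequences $(Q_j)$ and $q$ are odd. By Lemma~\ref{lem:conv}(i), $\|(g_j)\|_\nu\le C(M+1)/L^2$ in both cases.

Define $e$ by
\begin{equation}\label{eq:q}
q+\tau Kq=F+e,\qquad F_0=Q_0,\quad F_{\pm1}=\pm\frac{P_0}{2L},\quad F_j=0\quad(|j|\ge2).
\end{equation}
Then $\|F\|_\nu\le CL^{-\nu}$. If $\nu=1$, both $F$ and $e$ are odd, so $e_0=0$. If $\nu=0$, then $|e_0|\le C(M+1)/L$ directly. For $j\neq0$ we estimate $e_j$ by \eqref{eq:resp} and \eqref{eq:taylor}. Altogether,
\[
\|e\|_\nu\le C\big(M/L+L^{-1-\nu}\big).
\]
Lemma~\ref{lem:conv}(ii) now gives $\|q\|_\nu\le C(L^{-\nu}+M/L)$. By \eqref{eq:resp}, $M\le C(\|q\|_\nu+(M+1)/L)$. For large $L$ we conclude that
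\[
M\le CL^{-\nu},\qquad\|e\|_\nu\le CL^{-1-\nu}.
\]

\emph{Step 3: the moments.} Fix $L$ and let $\xi\to0$. In \eqref{eq:charge} we have $\hat\mu(\xi)=\hat q(L\xi)+O(\xi^2)$. By \eqref{eq:q},
\[
\hat V_0(\xi)=\frac{K_0(|\xi|R)}{2\pi(1+\tau\hat K(L\xi))}\,(\hat F+\hat e)(L\xi)+O\big(\xi^2|\log|\xi||\big),
\]
and the fraction tends to $L/\tau$. Hence
\[
A=\frac L\tau\Big(Q_0+\sum_je_j\Big)\quad\text{if }\nu=0,\qquad B=\frac L\tau\Big(P_0+L\sum_jje_j\Big)\quad\text{if }\nu=1.
\]
Both corrections are $O(1/L)$. Finally, $\mu_0$ is determined by the condition $G*\mu_0=V-\phi_0$ on $\D_0$, and $\sup_{\mathcal B_0}|\phi_0|\le CM/L$. By Step 1, $Q_0=Q^e+O(1/L)$ if $\nu=0$, and $P_0=P^o+O(1/L)$ if $\nu=1$.
\end{proof}

Combining Theorems~\ref{thm:main} and \ref{thm:disl} with Lemma~\ref{lem:inv} gives the following result.

\begin{cor}
Consider the dislocated array with $d>0$ and $L$ sufficiently large. For all small $\delta$, there is no localized mode with $\omega^2/\delta\in[\lambda_-,\lambda_+]$. The even and odd edge modes are damped oscillations in the sense of Theorem~\ref{thm:main}(iii), with
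\[
\Q_{\mathrm{even}}\sim\frac{\sqrt{\lambda_1}}{4\pi A^2}\,\frac{\log^2\delta}{\delta^{1/2}},\qquad
\Q_{\mathrm{odd}}\sim\frac{3}{4\pi\sqrt{\lambda_2}\,B^2}\,\frac{\log^2\delta}{\delta^{3/2}}.
\]
The first law remains valid if the pairs $\D_j$, $j\neq0$, are rotated and displaced arbitrarily within their balls.
\end{cor}

\section{Concluding remarks}

We have shown that the lifetime of a mid-gap mode in an open chain is determined by the first of three moments of the mode that does not vanish. The position of the eigenvalue in the gap governs the stability of the frequency, but it does not decide the order of the quality factor. To gain a power of $\delta$ one must cancel the monopole moment, as mirror symmetry does for the odd mode of a dislocation.

Some questions remain. We have not treated multiple eigenvalues, or modes with $A=0$, $p=0$ and $B=0$. For dislocated arrays, we have shown that the moments are non-zero when the pairs are widely spaced. Outside that regime, including the dilute limit of \cite{ADH} at fixed spacings, their non-vanishing is a hypothesis. Finally, we have described the resonance by its line shape and its time evolution. We do not claim that the resolvent continues meromorphically across the real axis.

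\appendix

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

We insert $\xi^2/(\xi^2+\rho^2)=\frac\rho2\int_\R e^{-\rho|t|}(1-\cos\xi t)\dx t$ into \eqref{eq:ismail} and find
\begin{equation}\label{eq:jump}
\frac{\Lambda_0(u,\phi)}{2\pi}=\sum_m\Big(|m|\int u_m\overline{\phi_m}\dx s+\frac12\iint J_m(s-s')\big(u_m(s)-u_m(s')\big)\overline{\big(\phi_m(s)-\phi_m(s')\big)}\dx s\dx s'\Big),
\end{equation}
where $J_m(t)=\frac12\int_0^\infty\rho e^{-\rho|t|}n_m(\rho)\dx\rho$. By \eqref{eq:n}, $0\le J_m(t)\le Ct^{-2}$ for $|t|\le1$. For $|t|\ge1$,
\begin{equation}\label{eq:J}
J_m(t)\le\frac C{|t|^3}\quad(m\ne0),\qquad J_0(t)+|tJ_0'(t)|\le\frac{C}{|t|\log^2(1+|t|)}.
\end{equation}

\subsection{Summability}

By (C1)--(C3), there is a Lipschitz function $\tilde s$ on $\overline\Omega$ that is constant on each resonator, equals $s$ on $\Gamma$, and differs from $s$ by a bounded amount. For a large $N$, let $\chi_j=\max(0,1-|\tilde s/N-j|)$. These functions sum to $1$ and satisfy $|\nabla\chi_j|\le C/N$. Multiplication by $\chi_j$ preserves $X_0$. Let $x_j=\|\chi_jV\|_X$, which is a bounded sequence. The constants below do not depend on $N$.

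Since $a_\lambda$ is invertible on $X_0'$, every $u\in X_0$ satisfies $\|u\|_X\le C\|a_\lambda(u,\cdot)\|_{X_0^*}+C|\la u,V\ra_D|$. Take $u=\chi_jV$ with $|j|\ge2$. If $N$ is large, the last term can be absorbed, because $V\in L^2(D)$. As $a_\lambda(V,\chi_j\phi)=0$, we obtain
\begin{equation}\label{eq:comm}
x_j\le C\sup_{\phi\in X_0,\ \|\phi\|_X=1}\big|a_\lambda(\chi_jV,\phi)-a_\lambda(V,\chi_j\phi)\big| .
\end{equation}
The volume integrals contribute at most $CN^{-1}\sum_{|i-j|\le3}x_i$, and the terms with the factor $|m|$ in \eqref{eq:jump} cancel. What remains is
\[
\pi\sum_m\iint J_m(s-s')\big(\chi_j(s)-\chi_j(s')\big)\big(V_m(s')\overline{\phi_m(s)}-V_m(s)\overline{\phi_m(s')}\big)\dx s\dx s' .
\]
For $|s-s'|\le1$, we write the last factor as
\[
V_m(s')\overline{(\phi_m(s)-\phi_m(s'))}-(V_m(s)-V_m(s'))\overline{\phi_m(s')}.
\]
The Cauchy--Schwarz inequality and the trace theorem bound this part by $CN^{-1}\sum_{|i-j|\le3}x_i$ as well.

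The part with $|s-s'|>1$ is bounded by $C$ times the $\ell^2_m(L^2_s)$ norm of
\[
\int_{|s-s'|>1}J_m(s-s')\big(\chi_j(s)-\chi_j(s')\big)V_m(s')\dx s'.
\]
Here we decompose $V=\sum_i\chi_iV$. The terms with $|i-j|\le3$ are estimated by Schur's test, using
\[
\int_{|t|>1}\sup_mJ_m(t)\min(1,|t|/N)\dx t\le\frac C{\log N}.
\]
If $|i-j|\ge4$, then $|s-s'|$ is comparable to $N|i-j|$ and both variables range over intervals of length $2N$. The modes $m\ne0$ then contribute at most $CN^{-2}|i-j|^{-3}x_i$. Therefore
\begin{equation}\label{eq:xj}
x_j\le\frac C{\log N}\sum_i\frac{x_i}{\la j-i\ra^3}+Cy_j,\qquad
y_j:=\Big\|\chi_j\sum_{|i-j|\ge4}J_0*(\chi_iV_0)\Big\|_{L^2(\R)},\qquad|j|\ge2.
\end{equation}
Let $\vartheta(n)=\la n\ra^{-1}\log^{-2}(N\la n\ra)$, so that $\sum_n\vartheta(n)\le C/\log N$. By \eqref{eq:J}, $y_j\le C\sum_i\vartheta(j-i)x_i$.

For large $N$, it follows that $x\le x^0+c*x$, where $x^0$ has finite support and $c\ge0$ has $\ell^1$ norm less than $1$. Since $x$ is bounded, iteration gives $x\le\sum_{n\ge0}c^{*n}*x^0\in\ell^1$. This is the first assertion.

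\subsection{The case $A=0$}

Now $\int V_0\dx s=0$. For $|j|\ge8$ and $s\in\operatorname{supp}\chi_j$, the sum defining $y_j$ equals
\[
\sum_i\int\big(\mathbf 1_{|i-j|\ge4}\,J_0(s-s')-J_0(s)\big)\chi_i(s')V_0(s')\dx s' .
\]
If $|i|\le|j|/2$, we apply the mean value theorem and the bound on $J_0'$. Otherwise we estimate the two terms separately. This gives
\[
y_j\le C\sum_{|i|\le|j|/2}\frac{\la i\ra}{\la j\ra}\,\vartheta(j)\,x_i+C\sum_{|i|>|j|/2}\big(\vartheta(j-i)+\vartheta(j)\big)x_i .
\]
Let $w_j=\min(\la j\ra,T)$ with $T\geq1$. We have $w_j\la i\ra/\la j\ra\le w_i$ in the first sum and $w_j\le2w_i$ in the second. Also $w_j\le\la j-i\ra w_i$ for all $i,j$. We multiply \eqref{eq:xj} by $w_j$ and sum, to find
\[
\sum_jw_jx_j\le\sum_{|j|<8}\la j\ra x_j+\frac C{\log N}\sum_iw_ix_i ,
\]
where $C$ is independent of $T$ and $N$. The last sum is finite by the first assertion, and it can be absorbed if $N$ is large. Letting $T\to\infty$ completes the proof. \qed

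\section{Proof of Lemma~\ref{lem:rad}}\label{app:rad}

We write $k=he^{\iu\varphi}$ and $\tilde\beta_m(\xi)=\beta_m(\xi)+k^2f_m'(\xi^2)$.

\subsection{Estimates for the symbols}

If $|\xi|\ge2h$, then $|\xi^2-k^2+\rho^2|\ge\frac34(\xi^2+\rho^2)$. So \eqref{eq:ismail} gives
\begin{equation}\label{eq:outer}
|\beta_m(\xi)|\le Ch^2f_m'(\xi^2),\qquad|\tilde\beta_m(\xi)|\le Ch^4|f_m''(\xi^2)| .
\end{equation}
Both derivatives are bounded for $|\xi|\ge1/2$, uniformly in $m$. For $|\xi|\le1/2$, \eqref{eq:n} gives the following bounds, up to a constant independent of $m$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
&m=0&|m|=1&|m|\ge2\\ \hline
f_m'(\xi^2)&\xi^{-2}\log^{-2}|\xi|&|\log|\xi||&1\\
|f_m''(\xi^2)|&\xi^{-4}\log^{-2}|\xi|&\xi^{-2}&|\log|\xi||
\end{array}
\end{equation}

Next, fix $T\ge2$ and let $\xi=h\eta$ with $|\eta|\le T$. Define $Y(\eta)=\frac12\log(1-e^{2\iu\varphi}/\eta^2)$, with imaginary part in $[-\pi/2,0]$. Then $\lgl(\xi^2)-\lgl(\xi^2-k^2)=Y(\eta)$. By \eqref{eq:small},
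\begin{equation}\label{eq:inner}
\begin{aligned}
\beta_0&=\frac{Y(\eta)}{\lgl(\xi^2)\,\lgl(\xi^2-k^2)}+O(h^2),\qquad\xi^2f_0'(\xi^2)=\frac1{2\,\lgl(\xi^2)^2}+O(h^2),\\
\tilde\beta_{\pm1}&=-R^2h^2\Big((\eta^2-e^{2\iu\varphi})Y(\eta)+\tfrac12e^{2\iu\varphi}\Big)+O(h^4\ell^2).
\end{aligned}
\end{equation}
In the same region, \eqref{eq:small} gives $\beta_0=O(1/\ell)$, $\beta_m=O(h^2\ell)$ for $m\neq0$, and $\tilde\beta_m=O(h^4\ell)$ for $|m|\ge2$. By \eqref{eq:outer} and \eqref{eq:table}, these three bounds hold for all $\xi$. This proves (i).

The factor $\ell^2/(\lgl(\xi^2)\lgl(\xi^2-k^2))$ is bounded for $|\eta|\le T$. It tends to $1$ uniformly outside arbitrarily small neighbourhoods of $\eta=0$ and $\eta=\pm e^{\iu\varphi}$. Also, $Y$ is bounded in $L^4(-T,T)$, uniformly in $\varphi$. Hence
\begin{equation}\label{eq:lim}
\ell^2\beta_0(h\eta)-Y\to0,\qquad\ell^2\eta^2\tilde\beta_0(h\eta)-\big(\eta^2Y+\tfrac12e^{2\iu\varphi}\big)\to0
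\end{equation}
in $L^2(-T,T)$, uniformly in $\varphi$. We also need the integrals
\begin{equation}\label{eq:int}
\int_\R Y\dx\eta=-\iu\pi e^{\iu\varphi},\qquad\int_\R\big(\eta^2Y+\tfrac12e^{2\iu\varphi}\big)\dx\eta=-\frac{\iu\pi}3e^{3\iu\varphi}.
\end{equation}
For $a>0$, differentiation in $a$ shows that $\frac12\log(1+a^2/\eta^2)$ has integral $\pi a$, and that $\frac12\eta^2\log(1+a^2/\eta^2)-\frac12a^2$ has integral $-\pi a^3/3$. Analytic continuation to $a=-\iu e^{\iu\varphi}$, and continuity at $\varphi=0$, give \eqref{eq:int}.

\subsection{The monopole term}

Recall that $\sum_m\int|\hat V_m|^2\dx\xi<\infty$. The modes $m\ne0$ therefore contribute $O(h^4\ell^2)$ to $N_k^2$ and $O(h^2\ell)$ to $b_k(V,V)$. Since $\hat V_0$ is bounded, \eqref{eq:outer}--\eqref{eq:lim} give $\int|\beta_0\hat V_0|^2\dx\xi=O(h/\ell^4)$. They also give, for fixed $T$ and small $h$,
\[
\int_{|\xi|>Th}|\beta_0||\hat V_0|^2\dx\xi\le\frac{Ch}{T\ell^2},\qquad
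\int_{|\xi|\le Th}\beta_0|\hat V_0|^2\dx\xi=\frac h{\ell^2}\Big(A^2\int_{-T}^TY\dx\eta+o(1)\Big),
\]
where $C$ is independent of $T$. We let $T\to\infty$ and use \eqref{eq:int}. This proves (ii).

\subsection{The dipole terms}

Let $A=0$. Then $|\hat V_0(\xi)|\le C|\xi|$, and $|\hat V_0(\xi)|^2/\xi^2\to B^2$ as $\xi\to0$. The same estimates now give $\int|\beta_0\hat V_0|^2\dx\xi=O(h^3/\ell^4)$, hence the bound on $N_k$. By \eqref{eq:table}, $c_0$ is finite, and
\[
b_k(V,V)+c_0k^2=\sum_m\int_\R\tilde\beta_m|\hat V_m|^2\dx\xi .
\]
The modes $|m|\ge2$ contribute $O(h^4\ell)$.

For $m=0$, the region $|\xi|>Th$ contributes at most $Ch^3/(T\ell^2)$. By \eqref{eq:lim} and \eqref{eq:int}, the whole integral is
\[
-\frac{\iu\pi B^2k^3}{3\ell^2}+o(h^3/\ell^2).
\]
For $m=\pm1$, the region $|\xi|>Th$ contributes at most $Ch^3/T$. By \eqref{eq:inner} and \eqref{eq:int}, the two integrals add up to
\[
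-R^2k^3\Big(-\frac{\iu\pi}3+\iu\pi\Big)\cdot2\Big(\frac{|p|}{4\pi R}\Big)^2+o(h^3)=-\frac{\iu|p|^2k^3}{12\pi}+o(h^3).
\]
If $p=0$, then $|\hat V_{\pm1}(\xi)|\le C|\xi|$, and \eqref{eq:outer}--\eqref{eq:inner} improve this contribution to $O(h^4)$. This proves (iii). \qed

\end{document}
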